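# The variational formula for the asymptotic variance holds without a spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Mao proved an inf–sup formula for the asymptotic variance of a non-reversible Markov chain whose spectral radius on $L^2_0$ is less than one. We remove the spectral assumption. For every irreducible chain, every strongly mixing chain and every $f\in L^2_0$, the inf–sup is positive exactly when the central limit theorem (CLT) holds, and it then gives the limiting variance. The same is true in continuous time, with no sector condition. As an application, we answer a question of Cuny and Lin: a stationary chain satisfies the CLT for all $f\in L_0^2$ if and only if $I-P$ is invertible on $L^2_0$.

## 1. Introduction

Let $(X_n)_{n\ge0}$ be a stationary Markov chain on a measurable space, with kernel $P$ and invariant probability $\pi$. Write $L^p=L^p(\pi)$, and let $L^p_0$ be its mean-zero subspace. Put $\langle g,h\rangle=\pi(gh)$, and let $\|\cdot\|$ denote the $L^2$ norm of a function or random variable. Set
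$$
L=I-P,\qquad D(g,h)=\langle Lg,h\rangle,\qquad S_n=S_n(f)=\sum_{k=0}^{n-1}f(X_k).
$$
For any real measurable $u$, define its gradient and energy by
$$
\nabla u=u(X_1)-u(X_0),\qquad \mathcal E(u)=\tfrac12\mathbb E(\nabla u)^2 .
$$
For $u\in L^2$ we have $\mathcal E(u)=D(u,u)$. Whenever $\mathcal E(u)<\infty$, the function $Lu(x)=\int(u(x)-u(y))P(x,dy)$ is defined a.e., and $\|Lu\|^2\le2\mathcal E(u)$.

For $0\ne f\in L^2_0$, let $\mathcal M_\delta=\{\xi\in L^2:\langle f,\xi\rangle=\delta\}$ and
$$
V(f)=\inf_{\xi\in\mathcal M_1}\sup_{\eta\in\mathcal M_0}D(\xi+\eta,\xi-\eta).\tag{1.1}
$$
Let $V_0(f)$ be the same expression with $\eta$ ranging over all of $L^2$. Put $\|f\|_{-1}^2=\sup_{g\in L^2}\{2\langle f,g\rangle-\mathcal E(g)\}$. Taking $\eta=0$ gives
$$
0\le \|f\|_{-1}^{-2}\le V(f)\le V_0(f).\tag{1.2}
$$
The last three quantities coincide for reversible chains. We use the conventions $1/0=\infty$ and $1/\infty=0$.

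The chain is called:

- *ergodic* if every $g\in L^2$ with $Pg=g$ is constant;
- *irreducible* if, for $\pi$-a.e. $x$, we have $\sum_{m\ge1}P^m(x,A)>0$ for all $A$ with $\pi(A)>0$;
- *strongly mixing* if $\alpha_m:=\sup_{|g|,|h|\le1}|\mathrm{Cov}(g(X_0),h(X_m))|\to0$.

### Previous results

Huang and Mao [HM, Theorem 1.1] proved that
$$
\lim_n \mathbb E S_n^2/n=2/V(f)-\|f\|^2\tag{1.3}
$$
for irreducible chains whose spectral radius $r(P)$ on $L^2_0$ is less than one. Their argument needs $L^2$ solutions of both $Lu=f$ and $L^*u^*=f$. They removed the spectral assumption only for reversible chains. Huang, Mao and Wang [HMW] proved the continuous-time analogue under $L^2$-exponential ergodicity together with a sector condition. Variational bounds based on the resolvent appear in [KLO, Chapter 4].

For $\|f\|_{-1}<\infty$, the CLT with convergence of variances is known under reversibility [KV] and under various sector conditions [KLO, HTV].

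For irreducible aperiodic chains, Chen [Ch] showed that tightness of $S_n/\sqrt n$ implies the CLT. For the same chains and $f\in L^1$, Brown, Rosenthal and Zhou [BRZ] recently showed that both properties are equivalent to solvability of Poisson's equation with square-integrable martingale differences. Peligrad [Pe] proved the CLT when $\sup_n\mathbb ES_n^2/n<\infty$ and the two-sided tail field is trivial. These three results do not evaluate (1.1).

### New results

Our hypothesis is the weak Poincaré inequality of Röckner and Wang [RW], with no rate:

> **(W)** If $|g_k|\le1$ and $\mathcal E(g_k)\to0$, then $\mathrm{Var}_\pi(g_k)\to0$.

Condition (W) implies ergodicity. **Every irreducible chain and every strongly mixing chain satisfies (W)** (Lemma 2.2). In the setting of [HM] it is therefore no assumption at all.

For $v\in[0,\infty]$, write $Z_n\Rightarrow N(0,v)$ if $\mathbb Ee^{i\theta Z_n}\to e^{-v\theta^2/2}$ for all $\theta\ne0$. When $v=\infty$, integrating against a Gaussian density gives $\mathbb Ee^{-Z_n^2/2}\to0$, so $|Z_n|\to\infty$ in probability.

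**Theorem 1.** *Assume (W), and let $0\neq f\in L_0^2$. Then $V(f)=V_0(f)$, and*
$$
\frac{S_n}{\sqrt n}\Rightarrow N(0,v(f)),\qquad\text{where}\quad v(f)=\frac2{V(f)}-\|f\|^2\in[0,\infty].
$$
*Moreover, $V(f)>0$ if and only if $Lu=f$ has a solution of finite energy. This solution is unique up to a constant, and $\mathcal E(u)=1/V(f)$.*

The next theorem determines when the formula also holds in the mean-square form (1.3).

**Theorem 2.** *In the setting of Theorem 1:*

1. *If $V(f)=0$, then (1.3) holds, both sides being infinite.*
2. *If $V(f)>0$, then (1.3) holds if and only if $\mathbb E(u(X_n)-u(X_0))^2=o(n)$.*
3. *Formula (1.3) holds whenever $\|f\|_{-1}<\infty$, in particular for all $f\in(I-P)L^2$.*

If $r(P)<1$, then $(I-P)L^2=L^2_0$, so Theorem 2 contains the theorem of Huang and Mao. Section 8 shows that (1.3) can fail for an irreducible chain, and that Theorem 1 can fail for a chain that is merely ergodic. One inequality does hold for all ergodic chains.

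**Theorem 3.** *Let $P$ be ergodic and $0\ne f\in L^2_0$. If $(S_n/\sqrt n)$ is tight, then $V_0(f)>0$. If $S_n/\sqrt n\Rightarrow N(0,v)$, then $v\ge 2/V_0(f)-\|f\|^2$.*

For reversible chains this gives the converse of the Kipnis–Varadhan theorem, which [BRZ] proved under irreducibility.

In continuous time, let $(X_t)$ be a stationary, jointly measurable Markov process. Assume that its transition function $(P_t)$ is measurable and strongly continuous on $L^2$. In this context $-L$ denotes the generator, with domain $\mathcal D$, and the supremum in (1.1) is restricted to $\xi+\eta\in\mathcal D$.

**Theorem 4.** *Suppose that the kernel $R=\int_0^\infty e^{-t}P_t\,dt$ satisfies (W). Then, for $0\ne f\in L_0^2$,*
$$
t^{-1/2}\int_0^tf(X_s)\,ds\Rightarrow N(0,2/V(f)).
$$
*If the weak sector condition also holds, then $V(f)$ is unchanged when $\xi,\eta$ are instead taken in the form domain, as in [HMW].*

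The hypothesis holds if $R$ is irreducible or the process is strongly mixing, and in particular under $L^2$-exponential ergodicity.

Cuny and Lin [CL1, Problem 1] asked whether the CLT for all $f\in L^2_0$ forces $I-P$ to be invertible on $L_0^2$. In [CL2] they proved this for reversible chains and for certain normal and Ritt-type operators. Theorem 1 leads to the general answer.

**Theorem 5.** *For any stationary Markov chain, the following are equivalent:*

1. *$(S_n(f)/\sqrt n)$ is tight for every $f\in L^2_0$.*
2. *The CLT with a finite variance holds for every $f\in L^2_0$.*
3. *$I-P$ is invertible on $L^2_0$.*

We also obtain a variational formula for $f\in L^1_0$ (Proposition 5.1), which extends the characterization in [BRZ] to all chains satisfying (W). Comparison theorems without spectral assumptions are in Corollary 7.1.

## 2. Functions of finite energy

**Lemma 2.1.** *Let $P$ be ergodic. If $(g_k)$ is uniformly bounded and $\|Lg_k\|_1\to0$, then $\langle h,g_k\rangle-\pi(h)\pi(g_k)\to0$ for every $h\in L^1$.*

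*Proof.* By boundedness, $Lg_k\to0$ in $L^2$. Every weak $L^2$ cluster point of $g_k-\pi(g_k)$ is therefore invariant and centred, hence zero. This proves the claim for $h\in L^2$. The uniform bound extends it to $L^1$. ∎

**Lemma 2.2.** *Irreducible chains and strongly mixing chains satisfy (W).*

*Proof.* The triangle inequality gives
$$
\mathbb E(g(X_m)-g(X_0))^2\le2m^2\mathcal E(g).\tag{2.1}
$$
Thus $\mathrm{Var}_\pi(g)\le m^2\mathcal E(g)+\alpha_m$ for $|g|\le1$, which settles the strongly mixing case.

Let $P$ be irreducible, and hence ergodic. Let $\mu_m$ be the law of $(X_0,X_m)$. Suppose every $\mu_m$, $m\geq 1$, is singular with respect to $\pi\otimes\pi$. Then a single $\pi\otimes\pi$-null set $N$ carries them all. For a.e. $x$, its section satisfies $\pi(N_x)=0$ and $P^m(x,N_x)=1$ for all $m\ge1$. This contradicts irreducibility.

Hence $\mu_m\ge\rho\cdot(\pi\otimes\pi)$ for some $m$ and some $0\le\rho\le1$ with positive integral. Let $|g_k|\le1$ and $\mathcal E(g_k)\to0$. Then also $\mathcal E(g_k^2)\le4\mathcal E(g_k)\to0$.

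By Lemma 2.1, every subsequence has a further subsequence along which $g_k$ and $g_k^2$ converge weakly to constants $a$ and $b$. Testing against product functions shows that $(g_k(x)-g_k(y))^2\to2(b-a^2)$ weakly in $L^2(\pi\otimes\pi)$. Testing against $\rho$ and using (2.1) gives $b=a^2$. Hence $\mathrm{Var}_\pi(g_k)\to0$. ∎

The link between weak Poincaré inequalities and completeness is due to Schmidt [Sc]. We need the following version.

**Lemma 2.3.** *Assume (W).*

*(a) If each $g_k$ has median zero and $\nabla g_k\to0$ in probability, then $g_k\to0$ in measure.*

*(b) If $\nabla w_k\to Z$ in probability, then $Z=\nabla u$ for some real measurable $u$.*

*Proof.* (a) Let $h_k=(g_k)_+\wedge1$. Since $|\nabla h_k|\le|\nabla g_k|\wedge1$, we have $\mathcal E(h_k)\to0$, so $\mathrm{Var}_\pi(h_k)\to0$. As $\pi(h_k=0)\ge1/2$, it follows that $h_k\to0$ in $L^2$. The negative parts are treated in the same way.

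(b) Write $|Y|_0=\mathbb E(|Y|\wedge1)$. By (a), there are $\delta_j>0$ such that every $g$ with median zero and $|\nabla g|_0\le\delta_j$ satisfies $|g(X_0)|_0\le2^{-j}$. Pass to a subsequence with $|\nabla(w_{j+1}-w_j)|_0\le\delta_j$. Add constants so that each $w_{j+1}-w_j$ has median zero. Then $\sum_j(|w_{j+1}-w_j|\wedge1)<\infty$ a.e. Thus $w_j$ converges a.e. to some $u$, and $\nabla u=Z$. ∎

Under (W), the finite-energy functions modulo constants therefore form a Hilbert space $\mathcal H$, with inner product $\mathcal E(u,w)=\frac12\mathbb E[\nabla u\nabla w]$.

A finite-energy function need not be integrable, so $\langle Lu,u\rangle$ may be undefined. The next lemma replaces the identity $\langle Lu,u\rangle=\mathcal E(u)$. Put $T_k(s)=(-k)\vee(s\wedge k)$.

**Lemma 2.4.** *Let $\mathcal E(u)<\infty$. Then $Lu\in L^2_0$, and for every bounded 1-Lipschitz $\varphi:\mathbb R\to\mathbb R$,*
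$$
|\langle Lu,\varphi(u)\rangle|\le\mathcal E(u).\tag{2.2}
$$
*Moreover,*
$$
\mathcal E(u-T_ku)\to0,\qquad \|LT_ku-Lu\|\to0,\qquad \langle Lu,T_ku\rangle\to\mathcal E(u).\tag{2.3}
$$
*In particular, $Lu=0$ implies $\mathcal E(u)=0$.*

*Proof.* Any integrable gradient $\nabla g$ has mean zero. Indeed, $\mathbb E\nabla T_kg=0$ and $|\nabla T_kg|\le|\nabla g|$, so dominated convergence applies. In particular, $\pi(Lu)=0$.

Let $\Phi'=\varphi$, $a=u(X_0)$ and $b=u(X_1)$. Since $\Phi$ is Lipschitz, $\Phi(b)-\Phi(a)$ is an integrable gradient. Therefore
$$
\langle Lu,\varphi(u)\rangle=-\mathbb E[(b-a)\varphi(a)]=\mathbb E\int_a^b(\varphi(s)-\varphi(a))\,ds .
$$
The inner integral has modulus at most $(b-a)^2/2$, which proves (2.2). For $\varphi=T_k$, it equals $(b-a)^2/2$ once $k\ge|a|\vee|b|$. Dominated convergence now gives the third limit in (2.3). It also gives the first, which implies the second. ∎

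## 3. Duality

In this section $L:\mathcal D\to L^2$ is any linear map on a dense subspace of $L^2$ such that $\mathcal E(w):=\langle Lw,w\rangle\ge0$. This covers both discrete and continuous time.

For a nonnegative quadratic form $B$ on $\mathcal D$ and $p\in\{1,2\}$, with conjugate exponent $p'$, define
$$
\overline B_p(f)=\inf\{\liminf_k B(w_k):\ Lw_k\to f\text{ in }L^p\},
$$
$$
B^*(\xi)=\sup_{w\in\mathcal D}\{2\langle Lw,\xi\rangle-B(w)\}.
$$
If $\overline B_p(f)$ is finite, a diagonal argument shows that the infimum is attained by some sequence.

The function $\overline B_p$ is the lower semicontinuous envelope on $L^p$ of $h\mapsto\inf\{B(w):Lw=h\}$, which is convex, nonnegative and zero at $0$. The Fenchel–Moreau theorem therefore gives
$$
\overline B_p(f)=\sup_{\xi\in L^{p'}}\{2\langle f,\xi\rangle-B^*(\xi)\}.\tag{3.1}
$$

**Lemma 3.1.** *Let $f\ne0$ and $q=\overline{\mathcal E}_2(f)$. Then $V_0(f)=1/q$. If $q<\infty$ and there are $w_k\in\mathcal D$ with*
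$$
\|Lw_k-f\|\to0,\qquad\mathcal E(w_k)\to q,\qquad\langle f,w_k\rangle\to q,\tag{3.2}
$$
*then also $V(f)=1/q$.*

*Proof.* Substituting $w=\xi+\eta$ gives
$$
V_0(f)=\inf_{\xi\in\mathcal M_1}\mathcal E^*(\xi),\qquad
V(f)=\inf_{\xi\in\mathcal M_1}\sup_{w\in\mathcal D\cap\mathcal M_1}\{2\langle Lw,\xi\rangle-\mathcal E(w)\}.
$$
The function $\mathcal E^*$ is nonnegative and homogeneous of degree two. Optimizing over scalar multiples of $\xi$ in (3.1) gives $q=\sup_{\xi\in\mathcal M_1}1/\mathcal E^*(\xi)=1/V_0(f)$.

Now assume (3.2). Fix $\xi\in\mathcal M_1$ and $z\in\mathcal D\cap\mathcal M_1$. For $s\in\mathbb R$, let
$$
y_k=sw_k+(1-s\langle f,w_k\rangle)z\in\mathcal D\cap\mathcal M_1 .
$$
Recall that $\mathcal E^{1/2}$ is a seminorm. If $q>0$, take $s=1/q$. Then $2\langle Ly_k,\xi\rangle-\mathcal E(y_k)\to1/q$. If $q=0$, the same expression tends to $2s+2\langle Lz,\xi\rangle-\mathcal E(z)$, and $s$ is arbitrary. In both cases $V(f)\ge1/q=V_0(f)\ge V(f)$. ∎

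We now return to $L=I-P$ and $\mathcal D=L^2$. Put
$$
Q(w)=\|w\|^2-\|Pw\|^2=2\mathcal E(w)-\|Lw\|^2=\mathbb E\big(\nabla w+Lw(X_0)\big)^2.
$$
By Lemma 3.1,
$$
\overline Q_2(f)=2\overline{\mathcal E}_2(f)-\|f\|^2=2/V_0(f)-\|f\|^2.\tag{3.3}
$$

## 4. A bound from characteristic functions

Brown, Rosenthal and Zhou [BRZ] build approximate solutions of Poisson's equation from the characteristic function of the sum at a geometric time. We use a fixed-time version of this device. Combined with (3.1), it gives a sharp constant and needs no irreducibility.

**Proposition 4.1.** *Let $P$ be ergodic, $p\in\{1,2\}$, $f\in L^p_0$ and $\theta\ne0$. Put $c_{n,j}=\mathbb Ee^{i\theta S_j/\sqrt n}$. Then*
$$
\limsup_n\frac1n\sum_{j=0}^{n-1}|c_{n,j}|^2\le\frac1{\theta^2\,\overline Q_p(f)}.\tag{4.1}
$$
*If (W) holds and $\overline Q_p(f)=\infty$, then $c_{n,n}\to0$.*

*Proof.* Put $t=\theta/\sqrt n$, $c_j=c_{n,j}$ and $\phi_k(x)=\mathbb E_xe^{itS_k}$. Then $|\phi_k|\le1$, $\pi(\phi_k)=c_k$ and $\phi_{k+1}=e^{itf}P\phi_k$.

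Extend $Q$ and $\mathcal E$ to complex functions by adding their values on the real and imaginary parts. The recursion gives
$$
Q(\phi_k)=\|\phi_k\|^2-\|\phi_{k+1}\|^2,\qquad L\phi_k=\phi_k-\phi_{k+1}+(e^{itf}-1)P\phi_k.\tag{4.2}
$$
By Jensen's inequality, stationarity and (4.2),
$$
\|\phi_{k+l}-\phi_k\|_p\le|t|\,\|S_l\|_p,\qquad\|L\phi_k\|_p\le2|t|\,\|f\|_p.\tag{4.3}
$$

Let $m=\lceil n^{1/4}\rceil$ and $\psi_j=m^{-1}\sum_{k=j}^{j+m-1}\phi_k$. Convexity and telescoping give
$$
\sum_{j\ge0}Q(\psi_j)\le\sum_{k\ge0}Q(\phi_k)\le1.\tag{4.4}
$$
Averaging the second identity in (4.2) gives
$$
\Big\|\frac{L\psi_j}{it}-f\,P\psi_j\Big\|_p\le\frac{\|S_m\|_p}m+\Big\|\frac{e^{itf}-1}{it}-f\Big\|_p\longrightarrow0.\tag{4.5}
$$
The convergence follows from the mean ergodic theorem and dominated convergence.

Fix $\xi\in L^{p'}$ with $Q^*(\xi)<\infty$. By (4.3), uniformly in $j$,
$$
\|LP\psi_j\|_1=O(|t|),\qquad \pi(P\psi_j)=c_j+O(m|t|)=c_j+o(1).
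$$
Apply Lemma 2.1 to $P\psi_j$ and $h=f\xi$, along an arbitrary sequence $j=j(n)$. Together with (4.5), this yields
$$
\langle L\psi_j/(it),\xi\rangle=c_j\langle f,\xi\rangle+o(1)\quad\text{uniformly in }j.
$$

Choose $|\omega_j|=1$ with $\omega_jc_j=|c_j|$, and set $w_j=\mathrm{Re}(\omega_j\psi_j/(it))$. For every $a\ge0$, the definition of $Q^*$ gives $2a\langle Lw_j,\xi\rangle-a^2Q^*(\xi)\le Q(w_j)$. Taking $a=|c_j|$, we obtain
$$
|c_j|^2\{2\langle f,\xi\rangle-Q^*(\xi)\}\le t^{-2}Q(\psi_j)+o(1).
$$
By (4.4), the average of the right side over $j<n$ is at most $\theta^{-2}+o(1)$. Taking the supremum over $\xi$ and using (3.1) proves (4.1).

Now assume (W) and $\overline Q_p(f)=\infty$. By (4.1), there are $j=j(n)<n$ with $c_j\to0$. Since $\mathcal E(\phi_j)\le\|L\phi_j\|_1\to0$, condition (W) gives $\|\phi_j-c_j\|\to0$. The norms $\|\phi_k\|$ are nonincreasing in $k$, so $|c_n|\le\|\phi_n\|\le\|\phi_j\|\to0$. ∎

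**Proof of Theorem 3.** If $(S_n/\sqrt n)$ is tight, so is the family $\{S_j/\sqrt n:j\le n\}$. For small $\theta\ne0$ we then have $|c_{n,j}|\ge1/2$ for all $j\le n$. By (4.1), $\overline Q_2(f)<\infty$, and (3.3) gives $V_0(f)>0$.

If $S_n/\sqrt n\Rightarrow N(0,v)$ with $v<\infty$, the left side of (4.1) equals $\int_0^1e^{-v\theta^2s}ds$. Hence
$$
\overline Q_2(f)\le\Big(\int_0^{\theta^2}e^{-vs}ds\Big)^{-1}.
$$
Let $\theta\to\infty$ and use (3.3). ∎

## 5. Proofs of Theorems 1 and 2

**Proposition 5.1.** *Assume (W). Let $p\in\{1,2\}$ and $f\in L^p_0$. Then $S_n/\sqrt n\Rightarrow N(0,v)$, where*
$$
v=\overline Q_p(f)=\sup_{\xi\in L^{p'}}\inf_{w\in L^2}\big\{2\langle f-Lw,\xi\rangle+\|w\|^2-\|Pw\|^2\big\}.
$$
*If $v<\infty$, there is a measurable $u$ such that $d=\nabla u+f(X_0)$ satisfies $\mathbb Ed^2=v$ and $\mathbb E[d\mid X_0]=0$.*

*Proof.* The two expressions for $v$ agree by (3.1). The case $v=\infty$ is Proposition 4.1.

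Let $v<\infty$. Choose $w_k\in L^2$ with $Lw_k\to f$ in $L^p$ and $Q(w_k)\to v$. By the definition of $v$,
$$
\liminf_{j,k\to\infty}Q\big((w_j+w_k)/2\big)\ge v .
$$
The parallelogram law then gives $Q(w_j-w_k)\to0$. So $\nabla w_k+Lw_k(X_0)$ converges in $L^2$ to some $d=d(X_0,X_1)$, with $\mathbb Ed^2=v$ and $\mathbb E[d\mid X_0]=0$.

It follows that $\nabla w_k\to d-f(X_0)$ in probability. By Lemma 2.3(b), $d-f(X_0)=\nabla u$ for some $u$. Hence
$$
S_n=M_n+u(X_0)-u(X_n),\qquad M_n=\sum_{k=0}^{n-1}d(X_k,X_{k+1}).\tag{5.1}
$$
The CLT for stationary ergodic square-integrable martingale differences [Bi] gives $M_n/\sqrt n\Rightarrow N(0,v)$. By stationarity, $(u(X_0)-u(X_n))/\sqrt n\to0$ in probability. ∎

**Proof of Theorem 1.** By Proposition 5.1 and (3.3), the limit theorem holds with $v=2/V_0(f)-\|f\|^2$.

Suppose $V_0(f)=0$. Then $V(f)=0$ by (1.2). No finite-energy solution exists, because its truncations would give $\overline{\mathcal E}_2(f)<\infty$ by (2.3).

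Suppose $V_0(f)>0$, and take $u$ from Proposition 5.1. Then $\nabla u=d-f(X_0)$ is square-integrable, $Lu=f$, and
$$
\mathcal E(u)=\tfrac12(v+\|f\|^2)=\overline{\mathcal E}_2(f).
$$
By (2.3), the truncations $w_k=T_ku$ satisfy (3.2). Lemma 3.1 gives $V(f)=V_0(f)=1/\mathcal E(u)$. Uniqueness follows from the last assertion of Lemma 2.4. ∎

**Proof of Theorem 2.** Part 1 holds because $|S_n|/\sqrt n\to\infty$ in probability.

For part 2, put $\Delta_n(f)=u(X_0)-u(X_n)$. If $\|\Delta_n\|=o(\sqrt n)$, then (1.3) follows from (5.1) and $\mathbb EM_n^2=nv$. Conversely, assume (1.3). Then $S_n^2/n$ and $M_n^2/n$ converge in law with convergence of means, so both are uniformly integrable. Hence $\Delta_n^2/n$ is uniformly integrable. It tends to zero in probability, and therefore in mean.

We prove part 3 in two steps.

*Step 1: a uniform bound.* This is the standard resolvent estimate [KV, KLO]. Let $h\in L^2_0$ with $\|h\|_{-1}<\infty$, and put $g=(n^{-1}+L)^{-1}h$. Then
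$$
n^{-1}\|g\|^2+\mathcal E(g)=\langle h,g\rangle\le\|h\|_{-1}\mathcal E(g)^{1/2},
$$
so each term on the left is at most $\|h\|_{-1}^2$. Since $S_n(h)=n^{-1}S_n(g)+S_n(Lg)$, applying (5.1) to $Lg$ gives
$$
\|S_n(h)\|\le3\|g\|+\sqrt{2n\mathcal E(g)}\le(3+\sqrt2)\sqrt n\,\|h\|_{-1}.
$$
By (1.2), $v(h)\le2\|h\|_{-1}^2$. Thus $\Delta_n(h)$ is defined, and
$$
\|\Delta_n(h)\|\le6\sqrt n\,\|h\|_{-1}.\tag{5.2}
$$

*Step 2: density.* This step plays the role of the relaxed sector condition of [HTV]. For $g,w\in L^2$ we have $\langle Lg,w\rangle=\mathbb E[g(X_1)\nabla w]$, so $\|Lg\|_{-1}\le\sqrt2\|g\|$.

By (2.3), $L^2$ is dense in $\mathcal H$. Thus $\|h\|_{-1}$ is the norm of $\langle h,\cdot\rangle$ as a functional on $\mathcal H$. We claim that the functionals given by $h=Lg$, $g\in L^2$, are dense in $\mathcal H^*$.

Suppose they all vanish at $z\in\mathcal H$. Taking $g=T_kz$ and using (2.3), we get
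$$
0=\mathbb E[T_kz(X_1)\nabla z]=2\mathcal E(T_kz,z)-\langle Lz,T_kz\rangle\longrightarrow\mathcal E(z).
$$
So $z=0$ in $\mathcal H$, which proves the claim.

Now let $\|f\|_{-1}<\infty$, and choose $g\in L^2$ with $\|f-Lg\|_{-1}<\varepsilon$. Linearity and (5.2) give $\|\Delta_n(f)\|\le6\varepsilon\sqrt n+2\|g\|$. Hence $\|\Delta_n(f)\|=o(\sqrt n)$, and part 2 applies. ∎

## 6. Proof of Theorem 4

Here $-L$ is the generator, $\mathcal E(w)=\langle Lw,w\rangle$ and $R=(I+L)^{-1}$. A superscript $R$ refers to the discrete chain with kernel $R$. Put $q=\overline{\mathcal E}_2(f)$ and $q^R=1/V^R(f)$.

*Step 1: $V(f)=1/q$.* The operator $R$ maps $L^2$ bijectively onto $\mathcal D$, and
$$
LRg=(I-R)g,\qquad\mathcal E(Rg)=\mathcal E^R(g)-\|(I-R)g\|^2 .
$$
By Theorem 1 and Lemma 3.1, it follows that $q=q^R-\|f\|^2$.

If $q<\infty$, let $u$ be the finite-energy solution of $(I-R)u=f$. Put
$$
w_k=RT_ku=T_ku-(I-R)T_ku .
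$$
By (2.3) for $R$, this sequence satisfies (3.2). So $V(f)=1/q$.

If $q=\infty$, then $V(f)\le V_0(f)=0$, and we must show $V(f)\ge0$. Given $\xi\in\mathcal M_1$, put $y=\lambda(\lambda+L)^{-1}\xi$, with $\lambda$ so large that $b=\langle f,y\rangle\ge1/2$. Then
$$
\langle Ly,\xi\rangle=\mathcal E(y)+\lambda\|\xi-y\|^2\ge\mathcal E(y).
$$
Hence $w=y/b\in\mathcal D\cap\mathcal M_1$ satisfies $2\langle Lw,\xi\rangle-\mathcal E(w)\ge(2/b-1/b^2)\mathcal E(y)\ge0$.

*Step 2: the limit theorem.* Let $(N_t)$ be an independent rate-one Poisson process with jump times $\tau_1<\tau_2<\cdots$. Then $(X_{\tau_k})$ is a stationary chain with kernel $R$. By Theorem 1, the sums $S_n=\sum_{k=1}^nf(X_{\tau_k})$ satisfy
$$
S_n/\sqrt n\Rightarrow N(0,\,2q^R-\|f\|^2)=N(0,\,2q+\|f\|^2).
$$

Fix $c>0$ and put $k=\lceil c\sqrt t\rceil$. For large $t$, on the event $|N_t-\lfloor t\rfloor|\le k$, the quantity $|S_{N_t}-S_{\lfloor t\rfloor}|$ is bounded by a variable with the law of $2\max_{j\le2k}|S_j|$. This maximum is $o(k)$ a.s. by the ergodic theorem. Letting $t\to\infty$ and then $c\to\infty$ shows that $(S_{N_t}-S_{\lfloor t\rfloor})/\sqrt t\to0$ in probability.

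Put $I_t=\int_0^tf(X_s)ds$. The exponential formula for Poisson processes gives
$$
\mathbb E\big[e^{i\theta S_{N_t}/\sqrt t}\mid X\big]=\exp\Big(\frac{i\theta I_t}{\sqrt t}+\frac1t\int_0^tg_t(X_s)\,ds\Big),
$$
where $g_t=t(e^{i\theta f/\sqrt t}-1-i\theta f/\sqrt t)$.

We have $\mathrm{Re}\,g_t\le0$ and $g_t\to-\theta^2f^2/2$ in $L^1$. The process is ergodic because $R$ is. So the time average in the exponent tends to $-\theta^2\|f\|^2/2$ in $L^1$. Therefore
$$
\mathbb Ee^{i\theta I_t/\sqrt t}=e^{\theta^2\|f\|^2/2}\,\mathbb Ee^{i\theta S_{N_t}/\sqrt t}+o(1)\longrightarrow e^{-q\theta^2},
$$
as required.

*Step 3: the form domain.* Under the weak sector condition, $D$ extends to a bounded form on the completion $\mathcal F\subset L^2$ of $\mathcal D$ in the norm $(\mathcal E(w)+\|w\|^2)^{1/2}$. Let $V_{\mathcal F}$ be (1.1) with $\xi,\eta\in\mathcal F$. The infimum is now over a smaller set and the supremum over a larger one, so $V_{\mathcal F}\ge V$.

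If $\mathcal E^*(\xi)<\infty$, then $w\mapsto\langle(I+L)w,\xi\rangle$ is bounded in the norm of $\mathcal F$. By the Lax–Milgram theorem, it equals $w\mapsto\langle(I+L)w,\xi'\rangle$ for some $\xi'\in\mathcal F$. Since $I+L$ is onto, $\xi=\xi'\in\mathcal F$. By density of $\mathcal D$,
$$
\sup_{w\in\mathcal F}D(w,2\xi-w)=\mathcal E^*(\xi).
$$
Hence $V_{\mathcal F}\le V_0=V$. ∎

## 7. Applications

We return to discrete time.

### Proof of Theorem 5

The implication 3⇒2 is the theorem of Gordin and Lifšic [GL], and 2⇒1 is immediate. Assume statement 1.

*Step 1: (W) holds.* We start from uniform tightness, as in [CL1]. Fix $\varepsilon>0$. The sets
$$
\{f\in L_0^2:\ \sup_n\mathbb P(|S_n(f)|>k\sqrt n)\le\varepsilon/2\},\qquad k\ge1,
$$
are closed and cover $L^2_0$. By Baire's theorem, one of them contains a ball. Taking differences and scaling gives a constant $C_\varepsilon$ such that
$$
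\mathbb P(|S_n(f)|>C_\varepsilon\|f\|\sqrt n)\le\varepsilon\qquad\text{for all }n\text{ and all }f\in L^2_0 .
$$

Let $|g_k|\le1$ and $\mathcal E(g_k)\to0$, and put $f_k=g_k-\pi(g_k)$. For fixed $n$, (2.1) gives $\|S_n(f_k)-nf_k(X_0)\|\to0$. Hence
$$
\limsup_k\pi\big(|f_k|>(C_\varepsilon+1)/\sqrt n\big)\le\varepsilon .
$$
Since $n$ and $\varepsilon$ are arbitrary, $f_k\to0$ in measure, and hence in $L^2$. This proves (W).

*Step 2: uniform bounds on solutions.* By Theorem 1, $L:\mathcal H\to L^2_0$ is a bounded bijection. The open mapping theorem gives $C>0$ with $\mathcal E(u)\le C\|Lu\|^2$ on $\mathcal H$. By Lemma 2.3(a) and scaling, there is $b>0$ such that $\pi(|u|>b)\le1/16$ whenever $u$ has median zero and $\mathcal E(u)\le C$.

*Step 3: an isoperimetric inequality.* Let $0<a=\pi(A)\le1/2$ and $f=1_A-a$. Let $u$ be a finite-energy solution of $Lu=f$ with median zero, so that $\mathcal E(u)\le Ca$. Applying (2.2) with $\varphi(s)=(|s|-b)_+\wedge16C$ gives
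$$
\pi(1_A\varphi(u))\le\mathcal E(u)+a\,\pi(\varphi(u))\le2Ca .
$$
With $b'=b+16C$, it follows that
$$
\pi(A\cap\{|u|\ge b'\})\le a/8 .
$$
The martingale in (5.1) satisfies $\mathbb EM_m^2\le2Cma$, so
$$
\mathbb P(|M_m|>4\sqrt{Cm})\le a/8 .
$$

Fix $m$, independent of $A$, with $m/2>4\sqrt{Cm}+2b'$. If $X_0,\dots,X_m$ all lie in $A$, then $S_m\ge m/2$. By (5.1), at least one of the events $|u(X_0)|\ge b'$, $|u(X_m)|\ge b'$ and $|M_m|>4\sqrt{Cm}$ must then occur. Hence
$$
a-m\,\mathbb P(X_0\in A,X_1\notin A)\le\mathbb P(X_0,\dots,X_m\in A)\le3a/8 .
$$
Thus $\mathbb P(X_0\in A,X_1\notin A)\ge\kappa\,\pi(A)$, where $\kappa=5/(8m)$.

*Step 4: invertibility.* This is Cheeger's argument [LS]. If $0\le g\in L^2$ and $\pi(g>0)\le1/2$, integrating Step 3 over the sets $\{g^2>s\}$ gives
$$
\kappa\|g\|^2\le\mathbb E\big(g^2(X_0)-g^2(X_1)\big)_+\le2\|g\|\sqrt{2\mathcal E(g)} .
$$
For $w\in L^2_0$, apply this to the positive and negative parts of $w$ minus a median. Their energies sum to at most $\mathcal E(w)$, so
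$$
\|w\|^2\le8\kappa^{-2}\langle Lw,w\rangle .
$$
By the Lax–Milgram theorem, $L$ is invertible on $L^2_0$. ∎

### Comparison theorems

The next result removes the spectral hypotheses from the comparison theorems of [HM].

**Corollary 7.1.** *Let $0\ne f\in L_0^2$.*

*(a) Let $P_1$ be reversible and satisfy (W). Let $P_2$ preserve $\pi$ and satisfy $\mathcal E_{P_2}\ge\mathcal E_{P_1}$, as happens when $P_2$ dominates $P_1$ off the diagonal. Then $v_{P_2}(f)\le v_{P_1}(f)$. If $v_{P_1}(f)<\infty$, both chains satisfy (1.3).*

*(b) Let $P$ satisfy (W), and suppose that $P^*$ is given by a kernel. Put $K=(P+P^*)/2$, $\Gamma=(P-P^*)/2$ and $P_\alpha=K+\alpha\Gamma$ for $|\alpha|\le1$. Then $V_{P_\alpha}(f)$ is a nondecreasing function of $\alpha^2$, and*
$$
\alpha^2V_P(f)\le V_{P_\alpha}(f)\le V_P(f).
$$
*In particular, $f$ satisfies the CLT with a finite variance either for every $\alpha\ne0$ or for none.*

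*Proof.* (a) The kernel $P_2$ inherits (W). By (1.2),
$$
V_{P_2}(f)\ge\|f\|_{-1,P_2}^{-2}\ge\|f\|_{-1,P_1}^{-2}=V_{P_1}(f).
$$
Now apply Theorems 1 and 2.

(b) All the kernels $P_\alpha$ have the same energy, so all satisfy (W). Moreover,
$$
D_{P_\alpha}(\xi+\eta,\xi-\eta)=\mathcal E(\xi)+2\alpha\langle\Gamma\xi,\eta\rangle-\mathcal E(\eta).
$$
Since $V=V_0$, we obtain
$$
V_{P_\alpha}(f)=\inf_{\xi\in\mathcal M_1}\{\mathcal E(\xi)+\|\alpha\Gamma\xi\|_{-1}^2\}.
$$
All the assertions follow. ∎

## 8. Sharpness

**Example 8.1: Theorem 1 must be stated for the variance of the limit law.** The two notions of variance are known to differ in general (see [HR]). Here the inf–sup follows the limit law.

Take states $0$ and $(\ell,i)$, with $\ell\ge1$ and $1\le i\le2\ell$. From $0$, jump to $(\ell,1)$ with probability $p_\ell\propto\ell^{-5/2}$. Then move deterministically through $(\ell,2),\dots,(\ell,2\ell)$ and back to $0$. This chain is irreducible, aperiodic and positive recurrent, with $\pi(\ell,i)=\pi(0)p_\ell$.

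Put $f(0)=0$, $f(\ell,i)=1$ for $i\le\ell$, and $f(\ell,i)=-1$ for $i>\ell$. Let $u(x)$ be the sum of $f$ along the path from $x$ to $0$. Then $\nabla u=-f(X_0)$, so $v(f)=0$ and $V(f)=2/\|f\|^2$. However, for some $c>0$,
$$
\mathbb ES_n^2\ge n^2\pi(0)\sum_{\ell\ge n}p_\ell(\ell-n+1)\ge c\,n^{3/2}.
$$
Thus (1.3) fails for a bounded $f$. By Theorem 2, $\|f\|_{-1}=\infty$. So the criterion $V(f)>0$ is strictly weaker than $\|f\|_{-1}<\infty$.

**Example 8.2: (W) cannot be replaced by ergodicity.** Let $(\epsilon_n)_{n\in\mathbb Z}$ be independent uniform signs, and let $X_n=(\epsilon_n,\epsilon_{n-1},\dots)$. This chain is ergodic. The coordinate functions $e_0,e_1,\dots$ are orthonormal, with $Pe_0=0$ and $Pe_j=e_{j-1}$ for $j\ge1$. For $f=e_0$, both the CLT variance and the mean-square variance equal $1$.

Let
$$
w_N=e_0-\sum_{j=1}^N\Big(1-\frac{j-1}N\Big)e_j\in\mathcal M_1 .
$$
Then $Lw_N=2e_0-N^{-1}\sum_{j=1}^Ne_j\to2f$ and $Q(w_N)=1$, so $\mathcal E(w_N)\to5/2$. For every $\xi\in\mathcal M_1$,
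$$
2\langle Lw_N,\xi\rangle-\mathcal E(w_N)\to3/2 .
$$
Hence $V(f)\ge3/2$, and $2/V(f)-\|f\|^2\le1/3<1$.
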